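\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathptmx,cite}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\ais}{ai-semiring}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Endomorphism semirings of finite chains]{A short solution to the finite basis problem\\ for endomorphism semirings of finite chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order-preserving self-maps of a finite chain form a semiring under point-wise maximum and composition. Gusev and Volkov showed that this semiring has a finite identity basis exactly when the chain has at most two elements. We give a short self-contained proof. It treats all chains with three or more elements at once, shows their semirings to be inherently nonfinitely based, and needs no results on inverse semigroups or Zimin words.
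\end{abstract}

\maketitle

\section{Background, earlier proofs, and overview}
\label{sec:introduction}

A chain becomes a \emph{semilattice}, that is, a commutative idempotent semigroup, when the sum of two elements is taken to be the larger of them. Let $\mC_m$ be the semilattice obtained in this way from the chain $0<1<\dots<m-1$. Its endomorphisms are the order-preserving self-maps. We write them on the right and combine them by the rules
\[
i(\alpha+\beta):=\max\{i\alpha,i\beta\},\qquad i(\alpha\beta):=(i\alpha)\beta.
\]
The resulting algebra $\End(\mC_m)$ is an \emph{additively idempotent semiring}, or \emph{\ais}: it is a semilattice under addition and a semigroup under multiplication, and both distributive laws hold. The signature contains no constants.

An \ais{} is \emph{finitely based} if all its identities follow from finitely many of them, and \emph{nonfinitely based} otherwise. A finite \ais{} is \emph{inherently nonfinitely based} if each finite set of its identities holds in some infinite finitely generated algebra; equivalently, if it lies in no finitely based locally finite variety. Such a semiring is nonfinitely based. Indeed, a semiring with $s$ elements has at most $s^{s^n}$ term functions in $n$ variables, so an $n$-generated algebra satisfying \emph{all} its identities is finite.

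Igor Dolinka~\cite{Dol09b} proved that for $m\ge4$, the endomorphisms of $\mC_m$ that fix $0$ form an inherently nonfinitely based semiring. Sergey Gusev and Mikhail Volkov~\cite{GV} carried this over to $\End(\mC_m)$ and settled the case $m=3$, thereby showing that $\End(\mC_m)$ is finitely based if and only if $m\le2$. For $m=3$, they constructed a series of inverse semigroups and checked a membership criterion of Ka\v{d}ourek by a long case analysis. Two six-element \ais{}s, $\mA_2^1$ and $\mB_2^1$, are central to their argument.

Other proofs have appeared since. Dolinka, Gusev, and Volkov~\cite{DGV} deduced that $\End(\mC_3)$ is inherently nonfinitely based from Dolinka's criterion~\cite[Theorem~B]{Dol09a}, which requires all Zimin words to be both minimal and maximal in the additive order. Miaomiao Ren, Mengya Yue, and Yilin Zhou~\cite{RYZa,RYZb} showed that minimality alone suffices, whence $\mA_2^1$ and $\mB_2^1$ are inherently nonfinitely based. They reduce semiring identities to semigroup ones by means of prefix codes and a recurrence property, and then quote a theorem of Mark Sapir on Zimin words (\cite{Sa87}; see \cite[Proposition~2.5]{ADV12}). In both approaches, the main combinatorial work is done by the quoted theorem. The absence of a finite basis also follows from a recent general result~\cite{WYW,YS}: a finite \ais{} is nonfinitely based whenever its variety contains a certain three-element subsemiring $S_7$ of $\mB_2^1$.

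Here we give a proof that depends on none of these results. The theorems are known; what is new is the argument. Its closest predecessor is~\cite{RYZa,RYZb}, from which we take the model, a flat semiring built on the iterates of Sapir's morphism. We do not recover the more general criterion of~\cite{RYZa}, but for our semirings we can check the identities in the model directly. The point is that the \emph{whole image} of Sapir's morphism is described by conditions of the form ``letters of two given kinds alternate'', and the identities of $\End(\mC_m)$, $m\ge3$, preserve such conditions. Once this is observed, one use of the pigeonhole principle undoes the morphism, and induction does the rest.

Section~\ref{sec:languages} translates the problem into a question about words. Section~\ref{sec:a21} deals with alternation, and Section~\ref{sec:sapir} with the morphism. Section~\ref{sec:main} derives the results, including the general sufficient condition of~\cite{GV}. We assume only the notions of an identity and a variety.

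\section{Identities and languages}
\label{sec:languages}

\subsection{Preliminaries}
We write $A^*$ for the free monoid over an alphabet $A$ and call its subsets \emph{languages}. A \emph{factor} of a word is a contiguous subword. \emph{Morphisms} are monoid homomorphisms, so they may send letters to the empty word. The variety generated by an \ais{} $\mS$ is denoted by $\var\mS$.

Let $X$ be a countably infinite set of variables. In \ais{}s, each term equals a sum of nonempty words in the same variables. We may therefore assume that every identity has the form
\begin{equation}\label{eq:identity}
u_1+\dots+u_p=w_1+\dots+w_q
\end{equation}
with nonempty words $u_i,w_j\in X^*$. We say that \eqref{eq:identity} \emph{respects} a language $L\subseteq A^*$ if for every morphism $\theta\colon X^*\to A^*$,
\[
\theta(u_1),\dots,\theta(u_p)\in L\iff\theta(w_1),\dots,\theta(w_q)\in L.
\]
To respect a word $v$ means to respect the language $\{v\}$. An identity that respects several languages clearly respects their intersection.

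\subsection{The \ais{}s $\mF(W)$}
The following construction is standard; see~\cite{JRZ22}. For a set $W$ of nonempty words, let $\mF(W)$ consist of all nonempty factors of words in $W$ and an extra element $\infty$, absorbing for both operations. For factors $f$ and $g$, put
\[
f\cdot g:=\begin{cases}fg&\text{if }fg\in\mF(W),\\ \infty&\text{otherwise,}\end{cases}
\qquad
f+g:=\begin{cases}f&\text{if }f=g,\\ \infty&\text{otherwise.}\end{cases}
\]
Addition is a semilattice operation. A product of factors, however bracketed, equals their concatenation if that lies in $\mF(W)$, and equals $\infty$ otherwise. If $g\ne h$, then $f\cdot g$ and $f\cdot h$ are distinct or both equal to $\infty$, so $f\cdot g+f\cdot h=\infty=f\cdot(g+h)$. The other distributive law is symmetric. Thus $\mF(W)$ is an \ais, called the \emph{flat semiring} of $W$.

\begin{lemma}\label{lem:flat}
Let $y$ and $z$ be two variables that do not occur in \eqref{eq:identity}. If the identity
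\begin{equation}\label{eq:context}
yu_1z+\dots+yu_pz=yw_1z+\dots+yw_qz
\end{equation}
respects every word in $W$, then \eqref{eq:identity} holds in $\mF(W)$.
\end{lemma}

\begin{proof}
Assign values in $\mF(W)$ to the variables of \eqref{eq:identity}. By symmetry, it suffices to show that if the left side has a value $f\ne\infty$, then the right side has the same value. In this case each $u_i$ has the value $f$. Choose $v\in W$ with $v=v'fv''$. Let $\theta$ send $y$ to $v'$, $z$ to $v''$, each variable with the value $\infty$ to $vv$, and each remaining variable of \eqref{eq:identity} to its value. Then $\theta(yu_iz)=v$ for all $i$. Hence $\theta(yw_jz)=v$, that is, $\theta(w_j)=f$, for all $j$. Since $vv$ is longer than $f$, no variable of $w_j$ has the value $\infty$. Therefore each $w_j$ has the value $f$.
\end{proof}

Note that \eqref{eq:context} holds in every \ais{} satisfying \eqref{eq:identity}. So our task is to find, for each $k$, infinitely many words over a finite alphabet that are respected by all identities of $\End(\mC_m)$ with at most $k$ variables.

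\section{The \ais{}s $\mA_2^1$ and $\mB_2^1$}
\label{sec:a21}

The \ais{} $\mA_2^1$ is the subsemiring of $\End(\mC_3)$ formed by the six maps that fix $2$. Besides the identity map, we use two of its elements:
\[
a:=\begin{pmatrix}0&1&2\\1&2&2\end{pmatrix},\qquad e:=\begin{pmatrix}0&1&2\\0&0&2\end{pmatrix}.
\]
The \ais{} $\mB_2^1$ consists of the six partial one-to-one maps of $\{0,1\}$ other than the transposition. The product is composition, and the sum is intersection of graphs. We use the identity map and the maps $c:=\{0\mapsto1\}$ and $d:=\{1\mapsto0\}$. (For the result on chains, only $\mA_2^1$ is needed.)

Let $P$ and $Q$ be disjoint, possibly empty, subsets of an alphabet $A$. Erase from a word of $A^*$ all letters outside $P\cup Q$. We put the word in $L_0(P,Q)$ if what remains lies in $(PQ)^*$, and in $L_1(P,Q)$ if what remains lies in $(PQ)^*P$. Thus the letters from $P$ and from $Q$ must alternate, starting with $P$, and the subscript is the parity of their total number. We call a language \emph{closed} if it is an intersection of languages of the form $L_\varepsilon(P,Q)$. In the notation, we omit the braces around one-element sets.

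For example, $L_\varepsilon(P,\varnothing)$ consists of the words with exactly $\varepsilon$ occurrences of letters from $P$. Hence for each letter $b\in A$, the language
\begin{equation}\label{eq:letter}
\{b\}=L_1(b,\varnothing)\cap L_0(A\setminus\{b\},\varnothing)
\end{equation}
is closed.

The proof of the next lemma pairs $a$ with $e$ as in \cite[Proposition~3]{GV}. The use of $c$ and $d$ to detect alternation is well known; compare \cite[Lemma~2]{DGV}.

\begin{lemma}\label{lem:closed}
An identity that holds in $\mA_2^1$ or in $\mB_2^1$ respects every closed language.
\end{lemma}

\begin{proof}
It suffices to consider a language $L=L_\varepsilon(P,Q)$. Fix a morphism $\theta\colon X^*\to A^*$.

Suppose that \eqref{eq:identity} holds in $\mA_2^1$. Define morphisms $\alpha,\beta$ from $A^*$ to the monoid $\mA_2^1$ as follows: $\alpha$ sends $P$ to $a$ and $Q$ to $e$, $\beta$ sends $P$ to $e$ and $Q$ to $a$, and both send all other letters to the identity map. As a word $w$ is read letter by letter, the pair $(0\alpha(w),1\beta(w))$ starts at $(0,1)$ and moves according to the diagram
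\[
(0,2)\xleftarrow{\ Q\ }(0,1)\underset{Q}{\overset{P}{\rightleftarrows}}(1,0)\xrightarrow{\ P\ }(2,0).
\]
An entry $2$ never changes afterwards. So the pair equals $(0,1)$ if $w\in L_0(P,Q)$, equals $(1,0)$ if $w\in L_1(P,Q)$, and has an entry $2$ otherwise. Consequently,
\[
w\in L\iff 0\alpha(w)\le\varepsilon\ \text{ and }\ 1\beta(w)\le1-\varepsilon.
\]
Since addition is point-wise maximum, the words $\theta(u_i)$ all lie in $L$ if and only if $\sum_i\alpha(\theta(u_i))$ sends $0$ to at most $\varepsilon$ and $\sum_i\beta(\theta(u_i))$ sends $1$ to at most $1-\varepsilon$. By \eqref{eq:identity}, neither sum changes when the $u_i$ are replaced by the $w_j$. Thus \eqref{eq:identity} respects $L$.

If \eqref{eq:identity} holds in $\mB_2^1$, let $\alpha$ send $P$ to $c$, $Q$ to $d$, and all other letters to the identity map. Then $w\in L$ if and only if $\alpha(w)$ sends $0$ to $\varepsilon$. A sum sends $0$ to $\varepsilon$ if and only if all its summands do, and we conclude as before.
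\end{proof}

\section{Sapir's morphism}
\label{sec:sapir}

\subsection{Decoding}
Let $\gamma\colon B^*\to A^*$ be a morphism. We call a set $K\subseteq A$ a \emph{window} of $\gamma$ if
\begin{itemize}
\item for each $b\in B$, the word $\gamma(b)$ has exactly one occurrence of a letter from $K$, and this occurrence is not at the last position;
\item the two-letter factor of $\gamma(b)$ that starts at this occurrence, called the \emph{key} of $b$, is different for different $b$.
\end{itemize}
The next lemma adapts to sums a classical device of pattern avoidance~\cite{BEM79,Sa87}: a morphism can be undone at a place where no image of a variable ends.

\begin{lemma}\label{lem:decoding}
Let $\gamma\colon B^*\to A^*$ have $k+1$ pairwise disjoint windows. If an identity with at most $k$ variables respects the language $\gamma(B^*)$ and a word $v\in B^*$, then it respects the word $\gamma(v)$.
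\end{lemma}

\begin{proof}
Let \eqref{eq:identity} be the identity, and let $\theta(u_i)=\gamma(v)$ for all $i$. By symmetry, it suffices to show that $\theta(w_j)=\gamma(v)$ for all $j$. There are more windows than variables, so we can choose a window $K$ such that no word $\theta(x)$, for $x$ a variable of \eqref{eq:identity}, ends with a letter from $K$.

For $w\in A^*$, define $\delta(w)\in B^*$ by scanning the two-letter factors of $w$ from left to right and writing down $b$ each time the key of $b$ with respect to $K$ is met. Then $\delta(\gamma(s))=s$ for all $s\in B^*$. Moreover, $\delta(ww')=\delta(w)\delta(w')$ whenever $w$ does not end with a letter from $K$. By the choice of $K$, the morphism $\theta'\colon X^*\to B^*$ given by $\theta'(x):=\delta(\theta(x))$ therefore satisfies $\theta'(u)=\delta(\theta(u))$ for every word $u$ in the variables of \eqref{eq:identity}.

In particular, $\theta'(u_i)=v$ for all $i$. As the identity respects $v$, we get $\theta'(w_j)=v$ for all $j$. As it respects $\gamma(B^*)$, we have $\theta(w_j)=\gamma(s_j)$ for some $s_j\in B^*$. Now $s_j=\delta(\theta(w_j))=\theta'(w_j)=v$, as required.
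\end{proof}

\subsection{The words $\gamma^h(b_{11})$}
Fix $r\ge3$ and let $B:=\{b_{ij}\mid 1\le i,j\le r\}$. Sapir's morphism $\gamma\colon B^*\to B^*$ (see \cite{Sa87,ADV12}) is defined by
\[
\gamma(b_{ij}):=b_{i1}\,b_{j2}\,b_{i3}\,b_{j4}\cdots,
\]
where the word on the right has length $r$, and its $t$th letter is $b_{it}$ for odd $t$ and $b_{jt}$ for even $t$.

\begin{proposition}\label{prop:sapir}
An identity with at most $r-2$ variables that holds in $\mA_2^1$ or in $\mB_2^1$ respects all the words $\gamma^h(b_{11})$, $h\ge0$.
\end{proposition}

\begin{proof}
Put $K_t:=\{b_{1t},\dots,b_{rt}\}$. Any two consecutive letters of $\gamma(b_{ij})$ determine $i$ and $j$, so $K_1,\dots,K_{r-1}$ are pairwise disjoint windows of $\gamma$.

We claim that $\gamma(B^*)$ is closed, namely, that it is the intersection of the languages
\[
L_0(K_s,K_t)\quad(1\le s<t\le r)\qquad\text{and}\qquad L_0(b_{it},b_{i,t+2})\quad(1\le i\le r,\ 1\le t\le r-2).
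\]
Each of these languages is a submonoid containing all the words $\gamma(b_{ij})$, so it contains $\gamma(B^*)$. Conversely, let $w$ lie in all of them. By the first group of conditions, the sets $K_t$ contribute equally many letters to $w$. Moreover, the $\ell$th letters from $K_1,\dots,K_r$ appear in this order and precede the $(\ell+1)$st letter from $K_1$, if there is one. Hence $w$ is a product of blocks of the form $b_{i_11}b_{i_22}\cdots b_{i_rr}$. Suppose that $i_t\ne i_{t+2}$ in some block. Take the first such block for this $t$, and put $i:=i_{t+2}$. The earlier blocks contain $b_{it}$ and $b_{i,t+2}$ equally often, while this block contains $b_{i,t+2}$ but not $b_{it}$. This contradicts $w\in L_0(b_{it},b_{i,t+2})$. So $i_t=i_{t+2}$ throughout, each block equals the corresponding word $\gamma(b_{i_1i_2})$, and the claim is proved.

By Lemma~\ref{lem:closed}, the identity respects $\gamma(B^*)$ and, in view of \eqref{eq:letter}, the word $b_{11}$. Lemma~\ref{lem:decoding} and induction on $h$ complete the proof.
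\end{proof}

\section{Main results}
\label{sec:main}

We begin with a general statement, which was first obtained in~\cite{RYZa,RYZb} with $(6k+8)^2$ generators.

\begin{theorem}\label{thm:infb}
Let $\mS$ be an \ais{} such that $\var\mS$ contains $\mA_2^1$ or $\mB_2^1$. For each $k\ge1$, all identities of $\mS$ with at most $k$ variables hold in an infinite \ais{} with at most $(k+4)^2$ generators. In particular, if $\mS$ is finite, then it is inherently nonfinitely based.
\end{theorem}

\begin{proof}
Take $r:=k+4$ and $W:=\{\gamma^h(b_{11})\mid h\ge0\}$. The \ais{} $\mF(W)$ is infinite because $\gamma^h(b_{11})$ has length $r^h$. It is generated by the letters it contains, since $\infty=b_{11}+b_{12}$, and there are at most $r^2$ of them. Let \eqref{eq:identity} be an identity of $\mS$ with at most $k$ variables. Then \eqref{eq:context} has at most $r-2$ variables and holds in $\mA_2^1$ or in $\mB_2^1$. By Proposition~\ref{prop:sapir}, it respects every word in $W$. By Lemma~\ref{lem:flat}, \eqref{eq:identity} holds in $\mF(W)$.
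\end{proof}

We can now classify the endomorphism semirings of finite chains.

\begin{theorem}\label{thm:chains}
The \ais{} $\End(\mC_m)$ is finitely based if and only if $m\le2$. Moreover, $\mA_2^1$ and all $\End(\mC_m)$ with $m\ge3$ are inherently nonfinitely based.
\end{theorem}

\begin{proof}
For $m\ge3$, the endomorphisms of $\mC_m$ that fix $2,\dots,m-1$ form a subsemiring isomorphic to $\mA_2^1$. So Theorem~\ref{thm:infb} gives the second assertion. For $m=1$, the identity $x=y$ is a basis.

The case $m=2$ is covered by \cite[Theorem~2.11]{GPZ05}; for completeness, here is a direct argument. Write $s\le t$ for $s+t=t$. The semiring $\End(\mC_2)$ consists of the identity map and two constant maps. Distinguishing whether or not $x$ is constant, we see that it satisfies
\begin{equation}\label{eq:basis}
x^2=x,\qquad xyx=yx,\qquad yx\le y+zx.
\end{equation}
It suffices to deduce from \eqref{eq:basis} and the \ais{} axioms each valid inequality $w\le t$, where $w$ is a word and $t$ is a sum of words. The first two laws let us delete from a word any occurrence of a variable that occurs again further to the right. So we may assume that $w=x_1\cdots x_n$ with distinct variables.

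Given $j$, assign the constant $1$ to $x_j$, the identity map to $x_{j+1},\dots,x_n$, and the constant $0$ to all other variables. Then $w$ sends $0$ to $1$, and hence so does some summand $u$ of $t$. Thus $u$ has a prefix $g_j$ that ends with $x_j$ and is followed only by variables among $x_{j+1},\dots,x_n$. By the deletion rule, $g_jx_j\cdots x_n=ux_{j+1}\cdots x_n$. For $j=n$, this gives $g_nx_n\le t$. For $j<n$, the third law gives
\[
g_jx_j\cdots x_n\le u+g_{j+1}x_{j+1}\cdots x_n.
\]
By downward induction on $j$, we deduce $g_1w\le t$. Finally, assign the identity map to $x_1,\dots,x_n$ and the constant $0$ to all other variables. Some summand $u$ of $t$ must fix $1$, so it involves only $x_1,\dots,x_n$. Then $w=uw\le u+g_1w\le t$.
\end{proof}

Gusev and Volkov obtained the case $m=3$ from a sufficient condition \cite[Theorem~1]{GV} that does not assume the semiring to be finite. We have not needed it, but the same three lemmas prove it as well. For $n\ge2$, put
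\[
U:=x_1\cdots x_n,\qquad \overline{U}:=x_n\cdots x_1,\qquad V:=x_{n+1}\cdots x_{2n},
\]
and let $v_n:=UV\overline{U}VU$ and $v_n':=(UV\overline{U}V)^2U$.

\begin{theorem}\label{thm:condition}
An \ais{} $\mS$ with $\mB_2^1\in\var\mS$ is nonfinitely based whenever it satisfies $v_n=v_n'$ for infinitely many $n$.
\end{theorem}

\begin{proof}
Let $n\ge4$, and define a morphism $\eta\colon\{f,g\}^*\to\{x_1,\dots,x_{2n}\}^*$ by $\eta(f):=UV$ and $\eta(g):=\overline{U}V$. The sets $\{x_1\},\dots,\{x_n\}$ are windows of $\eta$. The image of $\eta$ is contained in each of the languages
\[
L_0(x_i,x_j)\quad(i<j,\ n<j\le2n)\qquad\text{and}\qquad L_0(\{x_{i-1},x_{i+1}\},\{x_i,x_{2n}\})\quad(1<i<n).
\]
Conversely, take a word that lies in all of them. As in Proposition~\ref{prop:sapir}, the first group of conditions makes it a product of blocks $U'V$, where each $U'$ is a rearrangement of $U$. The second group says that in each $U'$, the letter $x_i$ stands between $x_{i-1}$ and $x_{i+1}$ for $1<i<n$. So the positions of $x_1,\dots,x_n$ in $U'$ form a monotone sequence, and $U'$ is $U$ or $\overline{U}$. Thus the image of $\eta$ is closed. The language $\{fgf\}=L_1(f,g)\cap L_1(g,\varnothing)$ is closed too.

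By Lemmas~\ref{lem:closed} and~\ref{lem:decoding}, each identity of $\mS$ with fewer than $n$ variables respects the word $\eta(fgf)=v_nV$. By Lemma~\ref{lem:flat}, all identities of $\mS$ with at most $n-3$ variables hold in $\mF(\{v_nV\})$. But $v_n=v_n'$ fails there: if each $x_i$ is assigned to itself, then $v_n$ has the value $v_n$, while $v_n'$, being longer than $v_nV$, has the value $\infty$. Hence no finite set of identities of $\mS$ implies $v_n=v_n'$ for infinitely many $n$.
\end{proof}

\end{document}
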